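\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{{}_0\mathcal{F}_0}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GbE}{\mathrm{G}\beta\mathrm{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{Sums and products of random matrices for $\beta=8/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sums and products of invariant random matrices can be defined formally for every Dyson index $\beta>0$, and they are conjectured to be given by probability measures. The conjecture is proved for $\beta=8/3$, in every size $N$ and for arbitrary spectra. The measures are explicit. They come from pairs of interlacing plane curves, weighted by their tact invariant to the power $-1/6$. The main tool is a Dixon--Anderson integral on a real algebraic curve. A Mehta integral over plane curves and a positive substitute for the angular integral follow. The conjecture for general $\beta$ is not settled.
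\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article constructs pairs of random matrices that can be added and multiplied as if their entries had real dimension $8/3$. The problem is recalled first, and the results are stated next.

\subsection{Operations on $\beta$-Ensembles}

Let $P_\kappa$ be the Jack polynomial in $N$ variables with parameter $2/\beta$, and put $\hat P_\kappa=P_\kappa/P_\kappa(1^N)$. Let $\FF(a;x)$ be the associated hypergeometric function of two sets of variables \cite[Section 2.3]{Desrosiers}, also known as the Bessel function of type $A$. A symmetric function of a matrix means its value at the eigenvalues.

Suppose that $\beta=1,2$ or $4$. Set $\A=\diag(a)$ and $\B=\U\diag(b)\U^\dagger$, where $a,b\in\R^N$ and $\U$ is a Haar distributed orthogonal, unitary or symplectic matrix. For real $u,v$ and complex $x$,
\begin{equation}\label{eqSum}
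\big\langle \FF(u\A+v\B;x)\big\rangle=\FF(a;ux)\,\FF(b;vx).
\end{equation}
If all the $a_i$ are positive, then also
\begin{equation}\label{eqProd}
\big\langle \hat P_\kappa(\A^{-1}\B)\big\rangle=\hat P_\kappa(a^{-1})\,\hat P_\kappa(b).
\end{equation}

For other values of $\beta$ there is no such group. The dualities of Desrosiers \cite{Desrosiers} reach all $\beta>0$ by using $\FF(a;b)$ in place of the angular integral $\langle e^{\tr\A\B}\rangle$. In the same way, the right-hand sides of Eqs.\ \eqref{eqSum} and \eqref{eqProd} are used to \emph{define} the spectra of a sum and of a product \cite{GM,PX}. These definitions produce distributions of total mass one. The \emph{positivity conjecture} says that they are probability measures; see \cite[Section 2]{GM} and \cite{Rosler}. It is the continuous counterpart of Stanley's conjecture on the structure constants of the Jack polynomials \cite[Conjecture 8.3]{Stanley}. It also gives a precise meaning to part of Edelman's proposal of matrices with $\beta$-dimensional entries \cite{Edelman}.

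\subsection{Some results}

\begin{proposition}\label{prop1}
Let $\beta=8/3$, $N\geq1$ and $a,b\in\R^N$. There is a random real orthogonal matrix $\U$, whose law depends on $a$ and $b$, such that Eq.\ \eqref{eqSum} holds for all $u,v,x$. If the $a_i$ are positive, the same matrix satisfies Eq.\ \eqref{eqProd} for all $\kappa$. In particular, the positivity conjecture is true at $\beta=8/3$ for sums and for products.
\end{proposition}

The case $N=2$ is known for all $\beta$; see \cite{Amri} for the Jack polynomials. R\"osler proved a positive product formula in which one factor is averaged over a Euclidean sphere \cite{Rosler}. She also found continuous families of positive formulae of type $BC$, but with $\beta=1,2,4$ \cite{RoslerBC}. In the published work that I know, positivity in type $A$ for all $N$ is available only for those three values.

The law in Proposition \ref{prop1} is described through the ternary form $\det(z-u\A-v\B)$. Consider real forms $F(z,u,v)$ and $G(z,u,v)$ of degrees $N$ and $N-1$, both monic in $z$. Write $G\prec F$ if, for every real $(u,v)\neq0$, their roots in $z$ are real and interlace strictly. Let $a$ and $b$ be the ordered roots of $F(z,1,0)$ and $F(z,0,1)$, and put $\Delta(a)=\prod_{i<j}|a_i-a_j|$. Let $T(F,G)$ be the tact invariant, which vanishes when the two curves touch (see Section 2.3). Set
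\begin{equation}
\rho_1=1,\qquad \rho_N(F)=\int_{G\prec F}|T(F,G)|^{-1/6}\,dG\quad(N\geq2),
\end{equation}
where $dG$ is Lebesgue measure on the free coefficients.

\begin{proposition}\label{prop2}
The image of $\rho_N(F)\,dF$ under $F\mapsto(a,b)$ is a finite positive multiple of $\Delta(a)^{8/3}\Delta(b)^{8/3}\,da\,db$. For almost all $(a,b)$, the conditional law of $F$ may be taken as the law of $\det(z-u\A-v\B)$ in Proposition \ref{prop1}. Moreover, for $N\geq2$,
\begin{equation}\label{eqMehta}
\iint_{G\prec F}\frac{e^{-\sum_i(a_i^2+b_i^2)}}{|T(F,G)|^{1/6}}\,dF\,dG
=\pi^N\left(\frac{\sqrt\pi\,\Gamma(5/6)}{4}\right)^{N(N-1)/2}\prod_{k=1}^{N-1}\Gamma\Big(\frac{4k}{3}\Big).
\end{equation}
\end{proposition}

The plan of the proof is that of Anderson's evaluation of the Selberg integral \cite{Anderson}, with binary forms replaced by ternary ones. One integrates over $G$ with $F$ fixed, then over $F$ with $G$ fixed, and compares the results. Both integrals are cases of Proposition \ref{prop3}.

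Some other ideas are borrowed. The differential operator of Section 3 is modelled on the level-two equation of Belavin, Polyakov and Zamolodchikov \cite{BPZ} at central charge zero. Its independence of coordinates is the algebraic form of the locality of $\mathrm{SLE}_6$ \cite{LSW}. Applying such an equation at the zeros of a section comes from Ribault and Teschner \cite{RT}. The splittings of divisors used in Appendix B come from the theory of Hermitian determinantal representations \cite{PV,Vinnikov}. No result of conformal field theory is assumed.

\section{Preliminary definitions}

From now on,
\begin{equation}
\beta=\frac83,\qquad\theta=\frac\beta2=\frac43,\qquad
\gamma_N=\frac{\Gamma(\theta)^N}{\Gamma(N\theta)},\qquad
c=4^{1/3}\,\frac{\sqrt\pi\,\Gamma(5/6)}{\Gamma(4/3)}.
\end{equation}
The last constant arises in the beta integral
\begin{equation}\label{eqBeta}
\int_{\xi^2<4\eta h}(4\eta h-\xi^2)^{-1/6}\,d\xi=c\,(\eta h)^{1/3}\qquad(\eta,h>0).
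\end{equation}
Power sums are denoted by $p_k$.

\subsection{Corners}

Let $a_1>\dots>a_N$. Draw $(y_1,\dots,y_N)$ from the Dirichlet law with all parameters equal to $\theta$. The law of the zeros $a'$ of $\sum_jy_j/(z-a_j)$ is written $\Lambda(a,da')$. With $x'=(x_1,\dots,x_{N-1})$ and $\bar\kappa_i=\kappa_i-\kappa_N$, one has \cite{OO}, \cite[Section 2]{GM}
\begin{align}
\FF(a;x)&=\int e^{x_N(p_1(a)-p_1(a'))}\,\FF(a';x')\,\Lambda(a,da'),\label{eqRec1}\\
\hat P_\kappa(a)&=(a_1\cdots a_N)^{\kappa_N}\int\hat P_{\bar\kappa}(a')\,\Lambda(a,da').\label{eqRec2}
\end{align}

Conversely, fix $a'$. Let $\Upsilon(a',da)$ be the image of $d\alpha\prod_jy_j^{\theta-1}dy_j$, on $\R\times\R_+^{N-1}$, under the map to the zeros of $z-\alpha-\sum_jy_j/(z-a'_j)$. The changes of variables of Dixon and Anderson \cite{Anderson}, \cite[Chapter 4]{Forrester} give
\begin{equation}\label{eqDA}
\Delta(a')^\beta\,da'\,\Upsilon(a',da)=\gamma_N\,\Delta(a)^\beta\,da\,\Lambda(a,da').
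\end{equation}
Indeed, both sides have density $\Delta(a)\Delta(a')\prod_{i,j}|a_i-a'_j|^{\theta-1}$ on interlacing pairs.

\subsection{Hyperbolic forms}

A real form $F(z,u,v)$ of degree $N$, monic in $z$, is \emph{hyperbolic} if its roots $\lambda_1(F;w)\geq\dots\geq\lambda_N(F;w)$ in $z$ are real for all $w=(u,v)\in\R^2$. It is \emph{strictly} hyperbolic if they are distinct for $w\neq0$. By the theorem of Helton and Vinnikov \cite{HV,LPR}, the hyperbolic forms are exactly the determinants $\det(z-u\A-v\B)$ with $\A$ and $\B$ real symmetric. Hence the map $F\mapsto(a,b)$ is proper on the set of hyperbolic forms.

Fix a strictly hyperbolic $F$. For $m\geq0$, let $V_m$ be the space of real forms $H$ of degree $N-3+2m$ whose degree in $z$ is less than $N$. The \emph{residues} of $H$ are defined by
\begin{equation}
\frac{H(z,w)}{F(z,w)}=\sum_{j=1}^N\frac{y_j(H;w)}{z-\lambda_j(F;w)}\qquad(w\neq0).
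\end{equation}
They are the values of $H/F_z$ at the real zeros of $F$. Let $V_m^+$ be the open cone on which they are all positive. The usual criterion for interlacing gives two descriptions:
\begin{itemize}
\item $G\prec F$ if and only if $G$ is a monic element of $V_1^+$;
\item $F\prec\tilde F$ if and only if $\tilde F=(z-\alpha u-\alpha'v)F-H$ with $\alpha,\alpha'\in\R$ and $H\in V_2^+$.
\end{itemize}

The sum $\sum_jy_j(H;w)$ is the coefficient of $z^{N-1}$ in $H$. It is a binary form of degree $2m-2$, and is zero if $m=0$. A non-negative form of this degree with $m$ distinct projective zeros vanishes identically. This proves the following fact.
\begin{quote}
$(*)$ If $H\in V_m$ has non-negative residues, all of which vanish in $m$ pairwise independent directions $w$, then $H=0$. In particular, no non-zero element of $V_0$ has non-negative residues.
\end{quote}

\subsection{The tact invariant}

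For ternary forms $F$ and $H$ of degrees $N$ and $k$, the polynomial $T(F,H)$ is defined in terms of resultants by
\begin{equation}\label{eqTact}
\Res(F,H,F_zH_u-F_uH_z)=T(F,H)\,\Res(F,H,v).
\end{equation}
The following properties hold up to sign \cite[Section 3]{BJ}. The polynomial $T$ is symmetric in its two arguments. It is invariant under linear substitutions of determinant $\pm1$, and it does not change when a multiple of $F$ is added to $H$. It is homogeneous of degree $N(N+2k-3)$ in $H$. Finally,
\begin{equation}\label{eqMult}
T(F,H_1H_2)=\pm T(F,H_1)\,T(F,H_2)\,\Res(F,H_1,H_2)^2.
\end{equation}

Suppose that the complex curve $C=\{F=0\}$ is smooth; its genus is $g=(N-1)(N-2)/2$. Near a given non-zero section, the divisor of $H$ on $C$ is described by monic Weierstrass polynomials $Q_1,\dots,Q_l$ in local coordinates. Apply Poisson's product formula to Eq.\ \eqref{eqTact}, in coordinates where $\Res(F,H,v)\neq0$. It shows that locally
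\begin{equation}\label{eqLocal}
T(F,H)=(\text{holomorphic unit})\times\prod_i\disc Q_i.
\end{equation}

For $m\geq1$, the space $V_m$ has dimension $2mN+g-1$, and $T$ has degree $4mN+6(g-1)$ on it. Therefore
\begin{equation}\label{eqHom}
|T(F,H)|^{-1/6}\,dH\quad\text{is homogeneous of degree}\quad mN\theta.
\end{equation}

\section{Averages on a fixed curve}

This section extends the Dixon--Anderson integral from a line to a plane curve.

\begin{proposition}\label{prop3}
Let $F$ be strictly hyperbolic of degree $N\geq2$, with $C$ smooth. Let $m\geq1$, and let $w_1,\dots,w_m\in\R^2\setminus0$ be pairwise independent. The image of $|T(F,H)|^{-1/6}dH$ on $V_m^+$ under $H\mapsto(y_j(H;w_k))_{j,k}$ is
\begin{equation}\label{eqGamma}
K_m\prod_{j,k}y_{jk}^{1/3}\,dy_{jk}\quad\text{on }\R_+^{mN},
\end{equation}
where $0<K_m<\infty$. One has $K_1=\rho_N(F)/\gamma_N$. If $w_1=(1,0)$ and $w_2=(0,1)$, then $K_2=c^NK_1$.
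\end{proposition}

The last case remains true for $N=1$, with $K_1=1$. There $T$ is the discriminant of a binary quadratic form, and the statement is Eq.\ \eqref{eqBeta}.

The proposition is first proved for large $m$, by means of a differential equation. The lines are then removed one at a time.

\subsection{A local identity}

Consider a meromorphic vector field with at most simple poles, at points $t_p$, where it has the expansions
\[
\Big(\frac{\phi_p}{t-t_p}+\omega_p+\cdots\Big)\frac{\partial}{\partial t}.
\]
Associate with it the operator
\begin{equation}\label{eqB}
\cB=\sum_p\Big(\phi_p\partial_p^2+\frac23\,\omega_p\partial_p\Big),\qquad\partial_p=\frac{\partial}{\partial t_p}.
\end{equation}
This operator does not depend on the local coordinates. Indeed, under $t\mapsto f(t)$ the coefficients become $f'^2\phi_p$ and $f'\omega_p+\frac32f''\phi_p$, and the claim follows from the chain rule.

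\begin{lemma}\label{lemLocal}
Let $A(t)$ be a fixed polynomial and $Q(t)=\prod_{p=1}^k(t-t_p)$. Let $\cB_A$ be the operator associated with $(A/Q)\,\partial/\partial t$. Let $\cD_A$ be its formal adjoint with respect to
\[
(\disc Q)^{-1/6}\,dQ=\mathrm{const}\cdot\prod_{p<q}(t_p-t_q)^{2/3}\prod_pdt_p.
\]
Then $\cD_A$ has polynomial coefficients when written in terms of the coefficients of $Q$.
\end{lemma}

\begin{proof}
Put $S_p=\sum_{q\neq p}(t_p-t_q)^{-1}$ and $R_p=\sum_{q\neq p}(t_p-t_q)^{-2}$. With all polynomials evaluated at $t_p$,
\[
\phi_p=\frac A{Q'},\qquad\omega_p=\partial_p\phi_p=\frac{A'-AS_p}{Q'}.
\]
The logarithmic derivative of the weight in $t_p$ is $\frac23S_p$. Hence
\begin{equation}\label{eqDlocal}
\cD_A=\sum_p\frac{A\partial_p^2+\frac43A'\partial_p}{Q'}+\sum_p\Big(\partial_p+\frac23S_p\Big)\Big[\frac{A'+AS_p}{3Q'}\Big],
\end{equation}
where the second sum is a multiplication operator. Its $p$th term equals
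\[
\frac{1}{3Q'}\Big(A''+\frac23A'S_p-A\big(R_p+\tfrac13S_p^2\big)\Big).
\]
On the other hand, with $\epsilon=t-t_p$,
\[
\frac{Q'(t)^2}{Q(t)^3}=\frac{1}{Q'(t_p)\,\epsilon^3}\Big(1+S_p\epsilon-\frac32\big(R_p+\tfrac13S_p^2\big)\epsilon^2+\cdots\Big).
\]
So the $p$th term is the residue at $t_p$ of $\frac29(AQ'^2/Q^3+A''/Q)$. The sum of these residues can be computed at infinity, and is a polynomial in the coefficients of $Q$.

The first sum in Eq.\ \eqref{eqDlocal} sends a symmetric polynomial to a symmetric rational function with at most simple poles on the diagonals. Such a function is a polynomial. Thus $\cD_A$ preserves the symmetric polynomials, and the lemma follows.
\end{proof}

\subsection{Deformation of the linear system}

The zeros of $H$ cannot move independently on $C$ unless the line bundle moves with them. Put $\cM=\cO_C(N-3+2m)$, whose space of real sections is $V_m$. Its degree is $2n$, where
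\[
n=d+g-1,\qquad d=mN.
\]
The canonical bundle $\mathcal K$ is identified with $\cO_C(N-3)$ by $W\mapsto W(u\,dv-v\,du)/F_z$. The $d$ points of $C$ in the directions $w_k$ are called \emph{marked}. The corresponding residues are renamed $y_1,\dots,y_d$.

Choose distinct unmarked real points $o_1,\dots,o_g$ such that no non-zero holomorphic differential vanishes at all of them. For $q=(q_1,\dots,q_g)$ in a small polydisc around $o$, stable under conjugation, set
\[
\cM_q=\cM\Big(2\sum_i(q_i-o_i)\Big).
\]
The map $q\mapsto\cM_q$ is an open embedding into the Picard variety. Since $2n>2g-2$, the spaces $H^0(\cM_q)$ form a holomorphic vector bundle $\cV$. Trivialise it compatibly with conjugation.

The divisor map makes $\cV\setminus0$ a $\mathbb C^*$-bundle over an open subset of $\Sym^{2n}C$. Local coordinates on $\cV\setminus0$ are therefore given by the Weierstrass polynomials $Q_i$ and a \emph{scale} $s$, that is, a non-vanishing function homogeneous of degree one.

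Every divisor on the product of a polydisc and a projective space has a global homogeneous equation. So $T(F,\cdot)$ extends to a holomorphic function $T$ on $\cV$, homogeneous on the fibres, which still satisfies Eq.\ \eqref{eqLocal}. It may be taken real on the real locus $\cV_\R$. Put
\[
\mu=T^{-1/6}\,dq\,dH.
\]

A section of $\cM_q$ is a meromorphic section of $\cM$. Thus the $y_j$ are linear functions on each fibre, and it makes sense to say that an element of $\cV_\R$ has non-negative residues. Let $\cV^+$ be the set of such elements whose divisor has no real point. Its fibre $\cV_o^+$ is $V_m^+$. By $(*)$ and compactness, after shrinking the polydisc, $\sum_jy_j$ is comparable to a norm on $\cV^+$. The measure $|\mu|$ is locally finite on $\cV_\R\setminus0$, since its density with respect to the positions of the zeros and the scale is locally bounded.

Two technical lemmas are proved in the appendices. The first is needed throughout the rest of this section.

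\begin{lemma}\label{lemInt}
Let $E$ be a compact subset of $\cV_\R\setminus0$.
\begin{enumerate}
\item The integral of $|T|^{-1/4}dH$ over $E\cap\cV_q^+$ is bounded for real $q$ near $o$.
\item Let $m\geq2$ and $q=o$. The integral over the part where $y_j(H;w_m)\leq\epsilon$ for $j=1,\dots,N$ is $O(\epsilon^{5N/4})$.
\end{enumerate}
\end{lemma}

\subsection{Many lines}

Assume that $d>2g+2$. Rescaling the $w_k$ only rescales the residues, so let $w_k=(\cos\varphi_k,\sin\varphi_k)$.

Choose a point $\zeta\in C$, away from the marked points and the $o_i$. Let $\psi$ be a section of $\cM\otimes\mathcal K^{-1}$ that vanishes at the marked points and vanishes twice at $\zeta$. Since $d-2>2g-2$, it extends to a holomorphic family of sections of $\cM_q\otimes\mathcal K^{-1}$ with the same properties.

For $H\in\cV\setminus0$, the ratio $\psi/H$ is a meromorphic vector field on $C$. Where the zeros $t_p$ of $H$ are simple and different from $\zeta$, define $\cB$ by Eq.\ \eqref{eqB}, the derivatives being taken at fixed $H(\zeta)$. Let $\cD$ be the formal adjoint of $\cB$ with respect to $\mu$.

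Near the $j$th marked point use the angle $\varphi$ as a coordinate. Then
\[
\frac\psi H=\frac{\psi(\varphi)}{y(\varphi)}\,\frac{\partial}{\partial\varphi},
\]
where $y(\varphi)$ is the residue of $H$ in the direction $(\cos\varphi,\sin\varphi)$, and the function $\psi(\varphi)$ depends on $q$ but not on $H$. Let $r_j(q)$ be the value of $-\psi'(\varphi)$ at the marked point.

\begin{lemma}\label{lemD}
The operator $\cD$ extends holomorphically to $\cV$. On functions of $(q,y_1,\dots,y_d)$ it acts as
\begin{equation}\label{eqD}
\sum_{j=1}^dr_j(q)\Big(y_j\frac{\partial^2}{\partial y_j^2}+\theta\frac{\partial}{\partial y_j}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Take a chart in which $H(\zeta)\neq0$, with scale $s=H(\zeta)$. Near the zeros of $Q_i$ the vector field is $(A/Q_i)\,\partial/\partial t$, where $A$ is holomorphic in $t$ and in the coordinates of the chart. The corresponding part of $\cB$ depends only on $A$ modulo $Q_i^2$. By Weierstrass division, it is a finite sum $\sum_\ell f_\ell\cB_{t^\ell}$ with holomorphic $f_\ell$. By Eq.\ \eqref{eqLocal}, $\mu$ is a unit $e$ times $ds\prod_i(\disc Q_i)^{-1/6}dQ_i$. So $\cD$ is a finite sum of operators
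\begin{equation}\label{eqPieces}
e^{-1}\circ\cD_{t^\ell}\circ ef_\ell,
\end{equation}
and these are holomorphic by Lemma \ref{lemLocal}.

Next suppose that the zeros are simple and that $t_1$ is close to $\zeta$, which has coordinate $0$. Write $H(\zeta)=t_1s$. In the coordinates $(t_p,s)$, the derivative $\partial_1$ becomes $\partial_1-t_1^{-1}s\partial_s$. Since $\phi_1=O(t_1^2)$ and $\omega_1=O(t_1)$, the operator $\cB$ is holomorphic there, and so is $\cD$. What remains of $\cV$ has codimension at least two, and Hartogs' theorem applies.

The operator $\cD$ lowers the degree of homogeneity in $H$ by one. Let $\chi$ be a holomorphic function of $q$. Then $\cD\chi=0$, the function $\cD(\chi y_j)$ depends only on $q$, and $\cD(\chi y_jy_k)$ is linear in $H$. These functions can be computed near a generic point of the hypersurface $y_j=0$, where one zero $t_1$ passes through the marked point. Give this point the coordinate $0$. Then $\phi_1=\omega_1t_1+O(t_1^2)$ and $\omega_1y_j=r_jt_1+O(t_1^2)$. Only the term $p=1$ of $\cD$ contributes to leading order. For any holomorphic $f$ it gives
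\[
\cD(y_jf)=\big(2-\tfrac23\big)r_jf+O(t_1),\qquad
\cD(y_j^2f)=\big(6-\tfrac43\big)r_jy_jf+O(t_1^2).
\]
For $j\neq k$ the forms $y_j$ and $y_k$ are independent, because $\cM_q$ is very ample. It follows that
\begin{gather*}
\cD(\chi y_j)=\theta r_j\chi,\qquad\cD(\chi y_j^2)=(2+2\theta)r_j\chi y_j,\\
\cD(\chi y_jy_k)=\theta\chi\,(r_jy_k+r_ky_j)\qquad(j\neq k).
\end{gather*}
Since $\cD$ has order two, these relations prove Eq.\ \eqref{eqD}.
\end{proof}

Formally, $\cB1=0$ says that $\cD f$ has integral zero. The second technical lemma states that the singularities of $\mu$ produce no boundary terms.

\begin{lemma}\label{lemBdry}
If $f$ is smooth with compact support in $\cV_\R\setminus0$, then $\int_{\cV^+}\cD f\,|\mu|=0$.
\end{lemma}

\begin{proof}[Proof of Eq.\ \eqref{eqGamma} for $d>2g+2$]
Let $\nu$ be the image measure in question. By Lemma \ref{lemInt} and Eq.\ \eqref{eqHom}, it is locally finite and homogeneous of degree $d\theta$.

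Let $h$ be smooth with compact support in $\R^d\setminus0$, and let $\chi(q)$ be a test function. The support of $\chi(q)h(y)$ meets the closure of $\cV^+$ in a compact set, so Lemma \ref{lemBdry} applies to this function. Hence, for almost every $q$, the operator \eqref{eqD} applied to $h$ has integral zero against $|T|^{-1/6}dH$ on $\cV_q^+$. As $q\to o$, the integrands converge wherever $T(F,H)\neq0$. They have a common compact support, and they are bounded in $L^{3/2}$ by Lemma \ref{lemInt}. Therefore
\begin{equation}\label{eqWeak}
\int\sum_jr_j\Big(y_j\frac{\partial^2h}{\partial y_j^2}+\theta\frac{\partial h}{\partial y_j}\Big)d\nu=0,\qquad r_j=r_j(o).
\end{equation}

This relation is linear in $\psi$. Since $d-4>2g-2$, two choices of $\zeta$ supply sections that span all sections of $\cM\otimes\mathcal K^{-1}=\cO_C(2m)$ vanishing at the marked points. One may therefore take the binary form
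\[
\psi=-\frac{d}{d\varphi}\prod_{k=1}^m\sin^2(\varphi-\varphi_k),
\]
for which every $r_j$ is positive.

Eq.\ \eqref{eqWeak} extends to $h=\exp(-\sum_jy_j/\tau_j)$ with $\tau_j>0$. A cut-off at infinity is harmless, and a cut-off at distance $\epsilon$ from the origin costs $O(\epsilon^{d\theta-1})$. For this $h$, the equation says that
\[
Z(\tau)=\prod_j\tau_j^{-\theta}\int e^{-\sum_jy_j/\tau_j}\,d\nu
\]
satisfies $\sum_jr_j\,\partial Z/\partial\tau_j=0$. But $Z$ is also homogeneous of degree zero. Thus
\[
Z(\tau)=Z(\tau+Lr)=Z(r+\tau/L)\longrightarrow Z(r)\qquad(L\to\infty).
\]
So $Z$ is constant, and Eq.\ \eqref{eqGamma} follows from the uniqueness of the Laplace transform.
\end{proof}

\subsection{Removal of a line}

\begin{proof}[End of the proof of Proposition \ref{prop3}]
Any list of directions can be lengthened. It therefore suffices to pass from $m\geq2$ directions to the first $m-1$. After a linear change of $(u,v)$, let $w_m=(0,1)$. Write
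\[
H=u^2G+uH^{(1)}(z,v)+H^{(0)}(z,v),\qquad G\in V_{m-1}.
\]
Define $\eta_j$, $\xi_j$ and $h_j$ by
\[
y_j\big(H;(t,1)\big)=\epsilon\,\eta_j+\sqrt\epsilon\,\xi_j\,t+O(t^2),\qquad h_j=y_j(G;w_m).
\]
Since $\prod_j|F_z(b_j,0,1)|=\Delta(b)^2$, two Vandermonde determinants give
\begin{equation}\label{eqJac}
dH=\epsilon^{3N/2}\Delta(b)^2\,dG\,d\eta\,d\xi.
\end{equation}

Fix a generic $(G,\eta,\xi)$ and let $\epsilon\to0$. Near $(b_j,0,1)$ the section $H$ has two zeros. In the coordinate $t/\sqrt\epsilon$, they tend to the roots of $\eta_j+\xi_jX+h_jX^2$. The other zeros tend to those of $G$. So, for small $\epsilon$, $H$ lies in $V_m^+$ if and only if $G\in V_{m-1}^+$ and $\xi_j^2<4\eta_jh_j$ for all $j$.

By Eq.\ \eqref{eqLocal}, near $u^2G$ the invariant $T$ is a unit times the $N$ squared differences of these pairs of zeros. The value of the unit at $u^2G$ is found by applying Eq.\ \eqref{eqMult} to $u(u-\delta v)G$, for which each squared difference is $\delta^2$. One has
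\begin{gather*}
|T(F,u)|=\Delta(b)^2,\qquad|\Res(F,u,u-\delta v)|=|\delta|^N,\\
|\Res(F,u,G)|=\Delta(b)^2\prod_j|h_j|.
\end{gather*}
The modulus of the unit is thus $\Delta(b)^{12}|T(F,G)|\prod_jh_j^4$. Consequently
\begin{equation}\label{eqLimit}
\epsilon^{-N}|T(F,H)|\longrightarrow\Delta(b)^{12}\,|T(F,G)|\prod_jh_j^2\,|4\eta_jh_j-\xi_j^2|.
\end{equation}

Let $y'$ stand for the residues in the first $m-1$ directions. Let $f(y',\eta)$ be continuous, with compact support avoiding $y'=0$. By Eqs.\ \eqref{eqGamma} and \eqref{eqJac},
\begin{multline}\label{eqDescent}
K_m\int_{\R_+^{mN}}f\prod(y')^{1/3}\prod\eta^{1/3}\,dy'\,d\eta\\
=\Delta(b)^2\int_{H\in V_m^+}f\,\big(\epsilon^{-N}|T(F,H)|\big)^{-1/6}\,dG\,d\eta\,d\xi.
\end{multline}
On the right, $H$ stays in a compact subset of $V_m\setminus0$ by $(*)$. The $\xi_j$ stay bounded as well, because $y_j(H;(t,1))$ is non-negative and has bounded second derivative near $t=0$. By Lemma \ref{lemInt}(2) and Eq.\ \eqref{eqJac}, the integral of $(\epsilon^{-N}|T|)^{-1/4}$ over this region is bounded. So the integrands are bounded in $L^{3/2}$, and the limit may be taken inside the integral.

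By Eqs.\ \eqref{eqLimit} and \eqref{eqBeta}, the factors $\Delta(b)$ and $h_j$ cancel. The right-hand side of Eq.\ \eqref{eqDescent} tends to
\[
c^N\int_{V_{m-1}^+}\int_{\R_+^N}f\prod\eta^{1/3}\,|T(F,G)|^{-1/6}\,d\eta\,dG.
\]
This is Eq.\ \eqref{eqGamma} for $m-1$ directions, with $K_m=c^NK_{m-1}$.

Finally, for $m=1$ the sum $s$ of the residues is the leading coefficient of $H$. Its distribution is $\rho_N(F)s^{N\theta-1}ds$ by Eq.\ \eqref{eqHom}, and $K_1\gamma_Ns^{N\theta-1}ds$ by Eq.\ \eqref{eqGamma}. This gives $K_1$.
\end{proof}

\section{Product formulae}

Propositions \ref{prop1} and \ref{prop2} are now proved by induction on $N$. The case $N=1$ is trivial, since then $F=z-au-bv$.

\subsection{Joint density}

Let $J$ be the measure $|T(F,G)|^{-1/6}dF\,dG$ on the pairs $G\prec F$. Denote the two spectra of $G$ by $a'$ and $b'$. Singular curves form a null set, so Proposition \ref{prop3} applies on either side.

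First fix $F$. Then $J=\rho_N(F)\,dF\,\nu_F(dG)$, where $\nu_F$ is a probability measure. The case $m=1$ says that, under $\nu_F$, the residues of $G$ in any direction $w\neq0$ have the Dirichlet law. In other words,
\begin{equation}\label{eqDown}
\lambda(G;w)\ \text{ has law }\ \Lambda\big(\lambda(F;w),\cdot\big)\ \text{ under }\nu_F.
\end{equation}

Now fix $G$, and write $F=(z-\alpha u-\alpha'v)G-H$ as in Section 2.2. Then $dF=d\alpha\,d\alpha'\,dH$ and $|T(F,G)|=|T(G,H)|$. By the case $m=2$, the image of $J$ under $(F,G)\mapsto(G,a,b)$ is
\[
\frac{c^{N-1}}{\gamma_{N-1}}\,\rho_{N-1}(G)\,dG\;\Upsilon(a',da)\,\Upsilon(b',db).
\]
Assume inductively that
\[
\rho_{N-1}(G)\,dG=D_{N-1}\,\Delta(a')^\beta\Delta(b')^\beta\,da'\,db'\;M_{a',b'}(dG),
\]
where $M_{a',b'}$ is a probability measure on the forms with spectra $a',b'$. By Eq.\ \eqref{eqDA}, the image of $J$ becomes
\begin{equation}\label{eqUp}
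D_N\,\Delta(a)^\beta\Delta(b)^\beta\,da\,db\;\Lambda(a,da')\,\Lambda(b,db')\,M_{a',b'}(dG),
\end{equation}
with $D_N=c^{N-1}\gamma_N^2D_{N-1}/\gamma_{N-1}$. This proves the first assertion of Proposition \ref{prop2}, and defines $M_{a,b}$ in size $N$. Since $D_1=1$,
\[
D_N=c^{N(N-1)/2}\,\gamma_N\prod_{k=1}^N\gamma_k.
\]
Eq.\ \eqref{eqMehta} now follows from Mehta's integral over ordered variables \cite[Chapter 4]{Forrester},
\[
\int\Delta(a)^\beta e^{-p_2(a)}\,da=\pi^{N/2}\,2^{-\theta N(N-1)/2}\prod_{k=1}^N\frac{\Gamma(k\theta)}{\Gamma(\theta)}.
\]
In the rest of this section, brackets denote the average under $J$ given $(a,b)$.

\subsection{Sums}

Let $w=(u,v)\neq0$. Then $p_1(\lambda(F;w))=up_1(a)+vp_1(b)$, and likewise for $G$. Eqs.\ \eqref{eqRec1} and \eqref{eqDown} give
\[
\big\langle\FF(\lambda(F;w);x)\big\rangle
=\Big\langle e^{ux_N(p_1(a)-p_1(a'))+vx_N(p_1(b)-p_1(b'))}\,\FF(\lambda(G;w);x')\Big\rangle.
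\]
Evaluate the right-hand side with Eq.\ \eqref{eqUp}. By induction, the integral over $M_{a',b'}$ replaces the last factor by $\FF(a';ux')\,\FF(b';vx')$. The integrals over $a'$ and $b'$ then separate, and Eq.\ \eqref{eqRec1} yields
\begin{equation}\label{eqSumF}
\int\FF(\lambda(F;w);x)\,M_{a,b}(dF)=\FF(a;ux)\,\FF(b;vx).
\end{equation}

\subsection{Products}

Suppose that the $a_i$ are positive, and put
\[
F^\sharp(z,u,v)=\frac{F(-u,-z,v)}{a_1\cdots a_N}.
\]
If $F=\det(z-u\A-v\B)$, then $F^\sharp=\det(z-u\A^{-1}-v\A^{-1/2}\B\A^{-1/2})$. So $F^\sharp$ is hyperbolic. Its two spectra are $a^{-1}$ and the spectrum $\sigma(F)$ of $\A^{-1}\B$.

Let $F$ be strictly hyperbolic. At its real zeros, $-F_u/F_z=\partial\lambda_j/\partial u\geq\min_ia_i>0$. Hence $F^\sharp$ is strictly hyperbolic, and the substitution $(z,u,v)\mapsto(-u,-z,v)$ maps the cone $V_1^+$ of $F$ onto that of $F^\sharp$. It preserves the measure $|T|^{-1/6}dG$ up to a constant. To pass from one monic slice to the other, one divides by $G(0,-1,0)=\prod_ia'_i$. By Eq.\ \eqref{eqHom}, $\nu_{F^\sharp}$ is therefore the image of $R\,\nu_F$ under $G\mapsto G^\sharp$, where
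\[
R=\mathrm{const}\cdot(a'_1\cdots a'_{N-1})^{-N\theta}.
\]
By Eq.\ \eqref{eqDown}, the normalising constant depends only on $a$. Thus $R=R(a,a')$.

Apply Eq.\ \eqref{eqDown} to $F^\sharp$. Under $R\,\nu_F$, the spectrum $\sigma(G)$ has law $\Lambda(\sigma(F),\cdot)$, and $a'^{-1}$ has law $\Lambda(a^{-1},\cdot)$. Put $\varpi=\prod_ib_i/a_i$, which is the product of the entries of $\sigma(F)$. Eqs.\ \eqref{eqRec2} and \eqref{eqUp} and the induction hypothesis give
\begin{equation}\label{eqProdF}
\begin{split}
\big\langle\hat P_\kappa(\sigma(F))\big\rangle&=\varpi^{\kappa_N}\big\langle R\,\hat P_{\bar\kappa}(\sigma(G))\big\rangle\\
&=\varpi^{\kappa_N}\int R\,\hat P_{\bar\kappa}(a'^{-1})\,\Lambda(a,da')\int\hat P_{\bar\kappa}(b')\,\Lambda(b,db')\\
&=\hat P_\kappa(a^{-1})\,\hat P_\kappa(b).
\end{split}
\end{equation}

\subsection{Arbitrary spectra}

So far each identity holds for almost every $(a,b)$. This is enough for the induction, because $\Lambda(a,\cdot)$ has a density. By continuity in $w$ and $x$, a single null set serves for all the identities. For an arbitrary $(a,b)$, let $M_{a,b}$ be a weak limit point of the measures attached to good pairs tending to $(a,b)$. Such a point exists because $F\mapsto(a,b)$ is proper, and Eqs.\ \eqref{eqSumF} and \eqref{eqProdF} pass to the limit.

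By the Helton--Vinnikov theorem, the map
\[
\U\longmapsto\det\big(z-u\diag(a)-v\,\U\diag(b)\U^{\mathrm t}\big)
\]
sends the orthogonal group onto the set of hyperbolic forms with spectra $a,b$. A probability measure can be lifted through any continuous surjection of compact metric spaces. Any lift of $M_{a,b}$ has the properties claimed in Propositions \ref{prop1} and \ref{prop2}.\qed

\section{Further applications}

Let $\GbE$ be the ensemble with density proportional to $\Delta(x)^\beta e^{-p_2(x)}$. Both applications use the formula of Baker and Forrester \cite[Proposition 3.8]{BF},
\begin{equation}\label{eqBF}
\big\langle\FF(2x;y)\,\FF(2x;y')\big\rangle_{x\in\GbE}=e^{p_2(y)+p_2(y')}\,\FF(2y;y').
\end{equation}

\subsection{The angular integral}

\begin{proposition}
The matrices of Proposition \ref{prop1} satisfy
\[
\big\langle e^{t\tr\A\B}\big\rangle=\FF(a;tb)\qquad(t\in\R).
\]
\end{proposition}

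\begin{proof}
Replace $x$ by $2x$ in Eq.\ \eqref{eqSum} and average over $x\in\GbE$. By Eq.\ \eqref{eqBF},
\[
\big\langle e^{\tr(u\A+v\B)^2}\big\rangle=e^{u^2p_2(a)+v^2p_2(b)}\,\FF(a;2uvb).
\]
Expand the square and put $t=2uv$.
\end{proof}

\subsection{External fields}

The Gaussian ensemble with external field $f$, as used in \cite[Section 4.1]{Desrosiers}, has density $e^{-p_2(f)}\FF(x;2f)$ with respect to the $\GbE$. It is the law of an actual sum of the kind constructed above.

\begin{proposition}
Draw $a$ from the $\GbE$ with $\beta=8/3$, put $b=f$, and then draw $\A,\B$ as in Proposition \ref{prop1}. The spectrum of $\A+\B$ follows the Gaussian ensemble with external field $f$.
\end{proposition}

\begin{proof}
The admissible laws of $\U$ form a non-empty compact set whose graph over $a$ is closed, when only Eq.\ \eqref{eqSum} is imposed. So they can be chosen measurably in $a$. By Eqs.\ \eqref{eqSum} and \eqref{eqBF}, the average of $\FF(\,\cdot\,;2y)$ equals $e^{p_2(y)}\FF(f;2y)$ for both laws in the statement. They therefore have the same symmetric moments. Both have Gaussian tails, so they coincide.
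\end{proof}

\section{Conclusion}

At $\beta=8/3$, the sum, the product and the angular integral have been realised by a single positive measure on plane curves, in every size. This falls short of the full positivity conjecture, since only one value of $\beta$ is treated. Stanley's conjecture is not addressed, even at this value.

The value $8/3$ enters in two ways. The exponent $-1/6$ is the only one for which the genus drops out of Eq.\ \eqref{eqHom}. It is also the exponent for which the poles cancel in Lemma \ref{lemLocal}. For another $\beta$, one expects that the weight must be multiplied by a non-constant solution of the level-two equations. Such a factor would have to be positive and to serve for both curves $F=0$ and $G=0$ at once. I do not know how to construct it for general $\beta$.

\appendix

\section{Proof of Lemma \ref{lemBdry}}

By a partition of unity, one may work near a non-zero point of the closure of $\cV^+$. Its real zeros have even order, and its other zeros occur in conjugate pairs. Choose a chart $(Q_i,s)$ compatible with conjugation. In this chart, $\cV^+$ is described by the positivity on $\R$ of those $Q_i$ that belong to real zeros.

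Define $\cB'$ and $\cD'$ like $\cB$ and $\cD$, but with derivatives taken at fixed $s$. As in Lemma \ref{lemD}, $\cD'$ is a sum of operators \eqref{eqPieces}. The two versions of $\partial_p$ differ by a multiple of the Euler operator $\mathcal E=s\partial_s$, and they commute with it. So $\cB-\cB'$ has $\mathcal E$ as a right factor. By Eq.\ \eqref{eqHom}, the adjoint of $\mathcal E$ is $-(\mathcal E+d\theta)$. Hence
\[
\cD-\cD'=(\mathcal E+d\theta)\,\mathcal R.
\]
The left-hand side is holomorphic and homogeneous. It is thus a polynomial in $\mathcal E$, whose coefficients are $s^{-1}$ times holomorphic operators in the $Q_i$. Division by the monic polynomial $\mathcal E+d\theta$ shows that $\mathcal R$ is holomorphic. Since $\cV^+$ is a cone, $(\mathcal E+d\theta)\mathcal Rf$ has integral zero. It remains to treat $\cD'$.

The unit $e$ in Eq.\ \eqref{eqPieces} has constant phase on the real locus. By Fubini's theorem and conjugation, it is enough to prove that
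\[
I(f)=\int\cD_Af\,d\mu_k=0
\]
for every polynomial $A$ and every test function $f$, in the following two cases:
\begin{itemize}
\item $\mu_k=|\disc Q|^{-1/3}dQ$ on the complex monic polynomials of degree $k$;
\item $\mu_k=|\disc Q|^{-1/6}dQ$ on the positive real monic polynomials of even degree $k$.
\end{itemize}

Proceed by induction on $k$. For $k=1$ this is ordinary integration by parts. Let $k\geq2$, and write
\[
Q=(t-t_0)^k+\sum_{i=2}^ks_i(t-t_0)^{k-i}.
\]
Near a point where some $s_i$ is non-zero, $Q$ splits into coprime factors of smaller degree. The decomposition \eqref{eqPieces} and the induction hypothesis show that $I$ vanishes there. So $I(f)=I(\chi_\epsilon f)$, where $\chi_\epsilon=\chi(s_2/\epsilon^2,\dots,s_k/\epsilon^k)$ and $\chi$ is a test function equal to one near the origin.

The construction of $\cD_A$ commutes with translations of $t$, and $\cD_{t^\ell}$ has degree $\ell-k-1$ under dilations of the roots. Translate $t_0$ to zero, rescale by $\epsilon$, and use Lemma \ref{lemLocal}. This gives
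\[
\cD_A(\chi_\epsilon f)=O(\epsilon^{-k-1}).
\]
Put $\omega=k-1+k(k-1)/3$. The support of $\chi_\epsilon f$ has measure $O(\epsilon^\omega)$ in the real case and $O(\epsilon^{2\omega})$ in the complex case. Now $2\omega>k+1$ for $k\geq2$, and $\omega>k+1$ for $k\geq4$. In these cases $I(f)=0$.

Only the real case $k=2$ is left, where $\mu_2$ is a multiple of $s_2^{-1/6}ds_2\,dt_0$ on $s_2>0$. Integrate by parts over $s_2>\epsilon$. Since $\cB_A1=0$ and $\cD_A$ has polynomial coefficients, the result is $\epsilon^{-7/6}\Phi(\epsilon)$ with $\Phi$ smooth at zero. It converges to the finite number $I(f)$. This forces $\Phi(0)=\Phi'(0)=0$, and then $I(f)=0$.\qed

\section{Proof of Lemma \ref{lemInt}}

Let $X$ be the set of pairs $(H,D)$, where $H\in\cV_\R\setminus0$ has non-negative residues, $D\in\Sym^nC$, and the divisor of $H$ is $D+\bar D$. If $D$ is moved slightly, $D+\bar D$ remains the divisor of a real section near $H$. The real zeros of this section have even order, so its residues remain non-negative. Thus $X$ is an $\R_+$-bundle over an open subset of $\Sym^nC$. It is a manifold of dimension $2n+1=\dim\cV_\R$, and its projection $\pi$ to $\cV_\R\setminus0$ is proper.

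The map $q:X\to\R^g$ is a submersion at every point with $q=o$. Suppose that it is not. By the usual description of the differential of the Abel map, a non-zero real holomorphic differential then vanishes on $D$, and hence on $\bar D$. Let $W\in V_0$ represent it. The section $(u^2+v^2)^mW^2/H$ of $\cO_C(N-3)$ is holomorphic and non-zero, and its residues are non-negative. This contradicts $(*)$. Consequently, the fibres of $q$ near $o$ meet $\pi^{-1}(E)$ in sets of bounded volume.

Let $|\cdot\,,\cdot|$ be a Riemannian distance on $C$ that is invariant under conjugation. Write $D=\sum_ix_i$ and $\delta=\prod_i|x_i,\bar x_i|$. The Jacobian of the multiplication of two monic polynomials is their resultant. So, on $\pi^{-1}(E)$ and up to bounded factors, the Jacobian $\mathcal J$ of $\pi$ along a fibre and the invariant $T$ are
\[
\mathcal J(D)\asymp\delta\prod_{i<j}|x_i,\bar x_j|^2,\qquad
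|T|\asymp\delta^2\prod_{i<j}|x_i,x_j|^4\,|x_i,\bar x_j|^4.
\]
A generic element of $\cV^+$ has $2^n$ preimages, obtained by exchanging some of the $x_i$ with their conjugates. The geometric mean of $\mathcal J$ over these preimages is comparable to $\delta^{1/2}|T|^{1/4}$. Hence
\[
|T|^{-1/4}\leq\mathrm{const}\cdot\delta^{1/2}\sum_D\mathcal J(D)^{-1}.
\]
By the area formula, the integral of $|T|^{-1/4}$ over a subset of $E\cap\cV_q^+$ is at most a constant times the integral of $\delta^{1/2}$ over its preimage. This proves (1).

For (2), let $z_1,\dots,z_N$ be the marked points in the direction $w_m$, and write $y_j=y_j(H;w_m)$. Then $y_j\asymp\prod_i|x_i,z_j|^2$. The points $z_j$ are real and distinct, so $|x_i,\bar x_i|\leq\mathrm{const}\cdot\prod_j|x_i,z_j|$. On the region considered, this gives
\[
\delta^{1/2}\leq\mathrm{const}\cdot\prod_jy_j^{1/4}=O(\epsilon^{N/4}).
\]

It remains to show that the preimage of the region has volume $O(\epsilon^N)$. By compactness, it suffices to work near a point where all the $y_j$ vanish. There $y_j\asymp|\zeta_j|^2$, where $\zeta_j$ is a holomorphic local equation on $\Sym^nC$ for the condition $z_j\in D$. The $\ze_j$ form part of a coordinate system, and their common zero set is a copy of $\Sym^{n-N}C$. At the point in question, $H$ is the square of the equation of the last line times an element of $V_{m-1}$ with non-negative residues. The submersion argument above, applied to that element, shows that $q$ is a submersion on the common zero set. So $(q,\zeta_1,\dots,\zeta_N)$ is a submersion, and the part of the fibre $q=o$ where all $|\zeta_j|^2$ are $O(\epsilon)$ has volume $O(\epsilon^N)$.\qed

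\end{document}
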